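\documentclass[11pt,a4paper]{article}

\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.5ex,itemsep=0.3ex,parsep=0.3ex}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\CR}[1]{\mathsf{cr}(#1)}
\newcommand{\RCR}[1]{\overline{\mathsf{cr}}(#1)}
\newcommand{\CCR}[1]{\mathsf{cr}^{*}(#1)}
\newcommand{\E}[1]{\lVert #1\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{\bf Rectilinear Crossing Number of\\ Single-Crossing-Minor-Free Graphs via Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rectilinear crossing number of a graph is the least number of crossings with which it can be drawn in the plane using straight edges. A graph is single-crossing if it can be drawn with at most one crossing. Dujmovi\'c and La Rose (2024) proved that $n$-vertex graphs of maximum degree $\Delta$ that exclude a fixed single-crossing graph as a minor have rectilinear crossing number $O(\Delta n)$, which is optimal.

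We give a short proof of their theorem. We count all pairs of edges that intersect, including pairs that only share an endpoint. This count is easy to control when a planar subgraph is contracted, and clique-sums can be undone by such contractions while all degrees stay $O(\Delta)$. One induction then handles the planar pieces, the bounded treewidth pieces and the clique-sums. It also lowers the coefficient in their bound from quadratic to linear in the treewidth of the non-planar pieces.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs are finite and simple; we say \emph{multigraph} when parallel edges are permitted. We write $|G|$, $\E{G}$ and $\Delta(G)$ for the number of vertices, the number of edges and the maximum degree of $G$. The \emph{crossing number} $\CR{G}$ is the least number of crossings over all drawings\footnote{In a drawing, vertices are distinct points and edges are simple arcs. No edge passes through a vertex, and no three edges have a common interior point. A \emph{crossing} is a common interior point of two edges.} of $G$ in the plane. Allowing only straight edges gives the \emph{rectilinear crossing number} $\RCR{G}$. Requiring also that the vertices lie on a circle gives the \emph{convex crossing number} $\CCR{G}$. Thus $\CR{G}\leq\RCR{G}\leq\CCR{G}$.

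Which families of graphs can be drawn with $O(|G|)$ crossings? By the crossing lemma \cite{ACNS,Leighton}, their members must have $O(|G|)$ edges. Bounded degree and an excluded minor\footnote{A graph $X$ is a \emph{minor} of $G$ if edge contractions turn some subgraph of $G$ into $X$. Otherwise $G$ is \emph{$X$-minor-free}.} each guarantee this sparsity, but neither is enough alone. Cubic expanders need quadratically many crossings, and so does the $K_5$-minor-free graph $K_{3,n}$. The two conditions together do suffice. After work of B\"or\"oczky, Pach and T\'oth \cite{BPT} on surfaces, this was shown by Wood and Telle \cite{WT}. The optimal dependence on the degree is due to Dujmovi\'c, Kawarabayashi, Mohar and Wood.

\begin{thm}[\cite{DKMW}]\label{thm:dkmw}
For each fixed graph $X$, all $X$-minor-free graphs $G$ satisfy $\CR{G}\in O(\Delta(G)\cdot|G|)$.
\end{thm}

Straight edges cost nothing for planar graphs, by the theorem of F\'ary \cite{Fary} and Wagner \cite{Wagner36}. In general they can cost arbitrarily much: Bienstock and Dean \cite{BD} found graphs with crossing number $4$ and unbounded rectilinear crossing number. So Theorem~\ref{thm:dkmw} does not transfer to $\RCR{G}$. The first rectilinear results concerned two special families.

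\begin{thm}[\cite{WT,DKMW}]\label{thm:earlier}
If $G$ is $K_{3,3}$-minor-free, then $\RCR{G}\leq\sum_{v\in V(G)}\deg(v)^2$. If $G$ has treewidth $k$, then $\CCR{G}\in O(k^2\cdot\Delta(G)^2\cdot\E{G})$.
\end{thm}

Each of these families excludes a \emph{single-crossing graph}, meaning a graph $X$ with $\CR{X}\leq1$. Dujmovi\'c and La Rose treated all such families, and their theorem is the subject of this article.

\begin{thm}[\cite{DL}]\label{thm:main}
For each single-crossing graph $X$ there is a constant $c$ such that $\RCR{G}\leq c\cdot\Delta(G)\cdot|G|$ for all $X$-minor-free graphs $G$.
\end{thm}

The order $\Delta(G)\cdot|G|$ cannot be lowered, either for $K_5$-minor-free graphs or for graphs of bounded treewidth, even if curved edges are allowed \cite{DKMW}.

The only earlier proof of Theorem~\ref{thm:main} known to us is the one in \cite{DL}. It starts from the decomposition of $G$ into planar and bounded treewidth pieces given by Robertson and Seymour \cite{RS}. It splits the planar pieces at their separating triangles, and draws auxiliary ``simplicial blowups'' by means of planar partitions. It then joins the drawings by a clique-sum theorem, which redraws edges level by level and charges the new crossings in four cases. That theorem is applied once inside the bounded treewidth pieces and once more to $G$.

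We start from the same decomposition, and replace all the later steps by one inequality about contractions (Lemma~\ref{lem:contract}) and one induction (Theorem~\ref{thm:fold}). No result of \cite{DL} is used. The constants also improve (see Theorem~\ref{thm:precise}), and the two main special cases read as follows.

\begin{cor}\label{cor:k5}
If $G$ is $K_5$-minor-free, then $\RCR{G}\leq12\cdot\Delta(G)\cdot\E{G}$.
\end{cor}

\begin{cor}\label{cor:tw}
If $G$ has treewidth at most $k$, then $\RCR{G}\leq\CCR{G}\leq2(k+1)\cdot\Delta(G)\cdot\E{G}$.
\end{cor}

For treewidth $k$, the bound in \cite{DL} is $\RCR{G}\leq k(k+2)\cdot\Delta(G)\cdot\E{G}$, and Theorem~\ref{thm:earlier} is recorded there as the best bound for convex drawings. A convex bound of the same order as ours can, however, also be extracted from the argument for chordal graphs in \cite{DKMW}.

Several of our ingredients come from earlier work. Wood and Telle \cite{WT} expand the vertices of a straight-line drawing inside small disks. They also locate each clique at its last vertex in a degeneracy order. Representing a piece by one vertex of a multigraph, and later substituting a small drawing of the piece, is taken from \cite{DL}, which builds on \cite{DKMW}. Merging vertices two at a time while keeping degrees bounded is closely tied to carving width \cite{CKKMS}, and Eppstein \cite{Eppstein} used carving width to bound crossings in drawings with curved edges. What we add is the combination of the two steps described at the start of Section~\ref{sec:main}.

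Section~\ref{sec:prelim} contains the definitions and the one geometric lemma. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and the corollaries, and Section~\ref{sec:conclusion} discusses other excluded minors.

\section{Preliminaries}\label{sec:prelim}

\subsection{Multigraphs}

Our multigraphs have no loops. Degrees and $\E{Q}$ count the edges of a multigraph $Q$ with multiplicity. Let $A$ be a non-empty subset of $V(Q)$, and let $Q[A]$ be the multigraph that it induces. To \emph{contract} $A$ is to delete the edges of $Q[A]$ and identify the vertices of $A$, keeping all parallel edges that arise. We do not require $Q[A]$ to be connected. The result is denoted by $Q/A$. Note that $\E{Q}-\E{Q/A}=\E{Q[A]}$, and that vertices outside $A$ keep their degrees.

\subsection{Chordal Graphs and Treewidth}

A \emph{clique} is a possibly empty set of pairwise adjacent vertices. A vertex is \emph{simplicial} if its neighbours form a clique. A graph is \emph{chordal} if all its induced cycles are triangles. Dirac \cite{Dirac} proved that a chordal graph is either complete or has two non-adjacent simplicial vertices. A graph has \emph{treewidth} at most $t$ if and only if it is a spanning subgraph of a chordal graph whose cliques have at most $t+1$ vertices \cite[Chapter~12]{Diestel}. This is the only description of treewidth that we need.

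\subsection{Rectilinear Drawings}

A \emph{placement} of a multigraph $Q$ puts its vertices at distinct points of the plane, no three collinear, and draws each edge as the closed segment between its endpoints. Two edges \emph{meet} if their segments intersect. In particular, \emph{edges with a common endpoint meet}, and this includes parallel edges. Let $\mu(Q)$ be the least number of unordered pairs of distinct edges that meet, over all placements of $Q$.

Disjoint closed segments stay disjoint when their endpoints move slightly. Hence a placement of a graph $G$ can be perturbed, without creating a new meeting pair, so that no three edges have a common interior point. It follows that
\[
\RCR{G}\leq\mu(G).
\]

\begin{lem}\label{lem:contract}
Let $A$ be a non-empty set of vertices of a multigraph $Q$ such that $Q[A]$ is planar. If $Q$ and $Q/A$ both have maximum degree at most $D$, then
\[
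\mu(Q)\leq\mu(Q/A)+2D\,\bigl(\E{Q}-\E{Q/A}\bigr).
\]
\end{lem}

\begin{proof}
Take an optimal placement of $Q/A$, and let $a$ be the vertex obtained from $A$. Choose $\epsilon>0$ so that any two disjoint edges are more than $2\epsilon$ apart, and so that the open disk $U$ of radius $\epsilon$ around $a$ avoids all other vertices and all edges not incident to $a$. By the F\'ary--Wagner theorem, $Q[A]$ has a placement in which only edges with a common endpoint meet. Replace $a$ by a copy of this placement, scaled to lie in $U$ and perturbed so that no three vertices of $Q$ are collinear. This gives a placement of $Q$. Put $m:=\E{Q[A]}$. We count the meeting pairs according to how many of their edges lie in $Q[A]$.
\begin{itemize}
\item \emph{Neither.} Each edge outside $Q[A]$ has moved by less than $\epsilon$, so two such edges meet only if they met in $Q/A$. This gives at most $\mu(Q/A)$ pairs.
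\item \emph{One.} The edges of $Q[A]$ lie in $U$. The only other edges that reach $U$ are the at most $D$ edges that were incident to $a$. This gives at most $Dm$ pairs.
\item \emph{Both.} The two edges share an endpoint. This gives at most $\sum_{u\in A}\binom{\deg_{Q[A]}(u)}{2}\leq Dm$ pairs.\qedhere
\end{itemize}
\end{proof}

\section{Main Result}\label{sec:main}

A \emph{$(\leq3)$-clique-sum} of two disjoint graphs identifies a clique of size at most $3$ in one with a clique of the same size in the other, and may then delete edges of that clique. Robertson and Seymour showed that graphs excluding a single-crossing minor are built by such sums from planar graphs and graphs of bounded treewidth. We state their theorem with the summands listed one after another.\footnote{This is the usual unfolding of the clique-sums. Every clique of a sum is a clique of one of the two summands. So each sum joins a clique of one piece to a clique of another, and these joins form a tree on the pieces. Root this tree and list every piece after its parent. Then $C_i$ is the clique along which $G_i$ is joined to its parent.}

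\begin{thm}[\cite{RS}]\label{thm:rs}
For each single-crossing graph $X$ there is an integer $t\geq1$ with the following property. Every $X$-minor-free graph is a spanning subgraph of a union $G_1\cup\dots\cup G_h$ of graphs, called \emph{pieces}, such that for each $i$:
\begin{enumerate}[(i)]
\item $G_i$ is planar or has treewidth at most $t$; and
\item the set $C_i:=V(G_i)\cap V(G_1\cup\dots\cup G_{i-1})$ has at most three vertices, and is a clique both in $G_i$ and in $G_1\cup\dots\cup G_{i-1}$. (Here $C_1=\emptyset$.)
\end{enumerate}
\end{thm}

We prove Theorem~\ref{thm:main} in the following explicit form.

\begin{thm}\label{thm:precise}
Let $X$ be a single-crossing graph, let $t$ be as in Theorem~\ref{thm:rs}, and let $k:=\max\{t,5\}$. Then every $X$-minor-free graph $G$ satisfies
\[
\RCR{G}\;\leq\;2(k+1)\cdot\Delta(G)\cdot\E{G}\;\leq\;2k(k+1)\cdot\Delta(G)\cdot|G|.
\]
\end{thm}

The explicit bound in \cite{DL} is $3(t^2+2t+2)\cdot\Delta(G)\cdot\E{G}$. Our coefficient $2(k+1)=\max\{2t+2,12\}$ is smaller for every $t\geq1$. The proof has two steps.

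\begin{enumerate}[label=Step \arabic*.,leftmargin=*]
\item Bound $\mu$ instead of the number of crossings. Two edges at a contracted vertex have then already been counted, so it does not matter whether they cross when the vertex is expanded. By Lemma~\ref{lem:contract}, it now suffices to shrink $G$ to one vertex by contracting planar subgraphs, with all degrees at most $(k+1)\Delta(G)$ throughout.
\item Order the vertices so that each has at most $k$ earlier neighbours, and contract the last part of the graph into the \emph{last} vertex of the clique to which it is attached. Every surviving edge then keeps its earlier endpoint, and this bounds the degrees.
\end{enumerate}

Section~\ref{sec:fold} carries out the contractions, Section~\ref{sec:pieces} orders the pieces, and Section~\ref{sec:proof} puts the two together.

\subsection{Bound for Rectilinear Crossing Number Using Contractions}\label{sec:fold}

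Call a graph $H$ \emph{$k$-foldable} if its vertices can be linearly ordered, and the order cut into consecutive non-empty intervals $B_1,\dots,B_r$, called \emph{blocks}, so that:
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item every vertex has at most $k$ earlier neighbours;
\item every block induces a planar graph; and
\item for each $j$, the vertices of $B_1\cup\dots\cup B_{j-1}$ with a neighbour in $B_j$ form a clique.
\end{enumerate}

\begin{thm}\label{thm:fold}
If $G$ is a spanning subgraph of a $k$-foldable graph $H$, then $\mu(G)\leq2(k+1)\cdot\Delta(G)\cdot\E{G}$.
\end{thm}

\begin{proof}
Let $\Delta:=\Delta(G)$, $D:=(k+1)\Delta$ and $H_j:=H[B_1\cup\dots\cup B_j]$. The \emph{tail} of an edge is its earlier endpoint. Say that a multigraph $Q$ with vertex set $V(H_j)$ \emph{fits} $H_j$ if
\begin{itemize}
\item the endpoints of each edge of $Q$ are adjacent in $H_j$, and
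\item each vertex is the tail of at most $\Delta$ edges of $Q$.
\end{itemize}
Such a multigraph has maximum degree at most $D$, since the tail of an edge at a vertex $u$ is either $u$ or one of the at most $k$ earlier neighbours of $u$ in $H$. As $G$ fits $H_r$, it suffices to prove by induction on $j$ that $\mu(Q)\leq2D\E{Q}$ whenever $Q$ fits $H_j$.

Let $C$ be the clique that (F3) gives for $B_j$. By (F1), $|C|\leq k+1$. First contract $B_j$ to a vertex $b$, and call the result $Q'$. Each edge at $b$ comes from an edge of $Q$ with its tail in $C$, so $Q'$ also has maximum degree at most $D$. By (F2) and Lemma~\ref{lem:contract},
\begin{equation}\label{eq:first}
\mu(Q)\leq\mu(Q')+2D\,\bigl(\E{Q}-\E{Q'}\bigr).
\end{equation}
If $j=1$, then $Q'$ is a single vertex and we are done.

Otherwise let $v$ be the last vertex of $C$, or any vertex of $H_{j-1}$ if $C=\emptyset$. Contract $\{b,v\}$ in $Q'$, name the new vertex $v$, and call the result $Q''$. Then $Q''$ consists of $Q-B_j$ together with one edge $xv$ for each edge $xw$ of $Q$ with $x\in C\setminus\{v\}$ and $w\in B_j$. Since $C$ is a clique, $x$ and $v$ are adjacent in $H_{j-1}$. Since $v$ is last in $C$, the edge $xv$ has the same tail $x$ as the edge $xw$ that it replaces. Hence $Q''$ fits $H_{j-1}$, and in particular has maximum degree at most $D$. Two vertices always induce a planar multigraph, so Lemma~\ref{lem:contract} and the induction hypothesis give
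\[
\mu(Q')\leq\mu(Q'')+2D\,\bigl(\E{Q'}-\E{Q''}\bigr)\leq2D\E{Q'}.
\]
With \eqref{eq:first}, this yields $\mu(Q)\leq2D\E{Q}$.
\end{proof}

\subsection{Vertex Orders of Planar Graphs and Chordal Graphs}\label{sec:pieces}

The next lemma is standard. We include the proof for completeness.

\begin{lem}\label{lem:order}
Let $C$ be a clique of size at most $3$ in a graph $R$.
\begin{enumerate}[(a)]
\item If $R$ is planar, then $V(R)$ has an order that starts with $C$ and in which each vertex has at most five earlier neighbours.
\item If $R$ is chordal, then $V(R)$ has an order that starts with $C$ and in which the earlier neighbours of each vertex form a clique.
\end{enumerate}
\end{lem}

\begin{proof}
If $V(R)=C$, then any order works. Otherwise it is enough to find a vertex outside $C$ that has degree at most $5$ in case (a), or is simplicial in case (b). We put that vertex last and order the others by induction.

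In case (a) we may assume that $|R|\geq4$. Extend $R$ to a triangulation. There all degrees are at least $3$, and $\sum_u(6-\deg(u))=12$ by Euler's formula. The vertices of $C$ contribute at most $9$ to this sum, so some other vertex has degree at most $5$.

In case (b), if $R$ is complete, then every vertex is simplicial. If not, then $R$ has two non-adjacent simplicial vertices, and at most one of them lies in $C$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:precise}}\label{sec:proof}

Apply Theorem~\ref{thm:rs} to $G$. Add edges to each non-planar piece to make it chordal with cliques of size at most $t+1$. This preserves (ii). We show that $H:=G_1\cup\dots\cup G_h$ is $k$-foldable.

The sets $W_i:=V(G_i)\setminus C_i$ partition $V(H)$. List them as $W_1,\dots,W_h$, and order each $W_i$ by applying Lemma~\ref{lem:order} to $G_i$ and $C_i$. If $G_i$ is planar, use part (a) and make $W_i$ one block, unless it is empty. Otherwise use part (b) and make each vertex of $W_i$ a block of its own.

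By (ii), no piece adds a new edge between vertices of earlier pieces. So every edge of $H$ from a vertex of $W_i$ to an earlier vertex belongs to $G_i$. If $G_i$ is planar, it follows that $H[W_i]$ is planar, that each of its vertices has at most five earlier neighbours, and that its neighbours in earlier blocks lie in the clique $C_i$. If $G_i$ is not planar, it follows that the earlier neighbours of each vertex of $W_i$ form a clique of size at most $t$. Thus (F1)--(F3) hold.

Theorem~\ref{thm:fold} now gives $\RCR{G}\leq\mu(G)\leq2(k+1)\cdot\Delta(G)\cdot\E{G}$, and (F1) gives $\E{G}\leq k|G|$. This proves Theorem~\ref{thm:precise}, and with it Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:k5}]
By Wagner's theorem \cite{Wagner37}, every $K_5$-minor-free graph is a spanning subgraph of a graph built by $(\leq3)$-clique-sums from planar graphs and the eight-vertex M\"obius ladder. That ladder has treewidth $4$, so Theorem~\ref{thm:precise} applies with $t=4$ and $k=5$.
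\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tw}]
Let $H$ be a chordal supergraph of $G$ on the same vertex set, with cliques of size at most $k+1$. By Lemma~\ref{lem:order}(b), $H$ is $k$-foldable with one-vertex blocks. The proof of Theorem~\ref{thm:fold} then uses Lemma~\ref{lem:contract} only with $|A|\leq2$. For such $A$, if the vertices of $Q/A$ lie on a circle, then the vertices of $A$ can be put on the same circle inside $U$. So the whole argument applies to placements on a circle. Finally, small moves along the circle remove any interior point common to three edges.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

We have derived the $O(\Delta n)$ bound of Dujmovi\'c and La Rose from the structure theorem by a single sequence of contractions. Their clique-sum theorem applies to any pieces whose simplicial blowups have good drawings. We neither need nor reprove it in that generality.

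To our knowledge it is still open whether bounded degree graphs that exclude an arbitrary fixed minor have linear rectilinear crossing number \cite{WT,DL}. The general structure theorem for such graphs involves larger clique-sums, apex vertices, surfaces and vortices. Theorem~\ref{thm:fold} already accommodates the first two.

To see this, drop the bound on $|C_i|$, and suppose that each piece $G_i$ becomes planar when a set $Z_i$ of at most $s$ vertices is deleted. Then $|C_i\cup Z_i|\leq s+4$. Make $C_i\cup Z_i$ a clique, and take the vertices of $Z_i\setminus C_i$ as one-vertex blocks. Follow them by the planar graph $G_i-(C_i\cup Z_i)$ as one block, ordered by Lemma~\ref{lem:order}(a). The union of the pieces is then $(s+9)$-foldable, so $\RCR{G}\leq2(s+10)\cdot\Delta(G)\cdot\E{G}$.

Surfaces and vortices are beyond our argument, because Lemma~\ref{lem:contract} relies on the F\'ary--Wagner theorem. The first case to settle, singled out in \cite{DL}, is that of toroidal graphs of bounded degree.

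\end{document}
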